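\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}

\title[Boundary cross theorem with singularities on the edge]
{Boundary cross theorem in dimension $1$ with singularities on the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the boundary cross built on two discs and two boundary sets $A,$ $B$ of positive length. Let $M$ be any subset of $W$ whose fibers, boundary points included, are closed and polar (resp.\ discrete). We show that every separately holomorphic, separately locally bounded function on $W\setminus M$ with matching angular limits extends holomorphically to the wedge $\widehat W$ minus a closed pluripolar (resp.\ analytic) set depending only on $M.$ In contrast to earlier theorems, $M$ may meet the edge $A\times B.$ Moreover, $M$ need not be closed, and no joint boundedness or measurability is required of the function. Examples show that the remaining hypotheses on the edge and on boundedness cannot be dropped.
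\end{abstract}

\maketitle

\section{Introduction}

Boundary cross theorems originate with Malgrange and Zerner. They were developed by Dru\.zkowski \cite{dr} and Gonchar \cite{go1,go2}, and carried over to measurable boundary sets by Pflug and Nguy\^en \cite{pn1}. For crosses based on interior sets, Jarnicki and Pflug \cite{jp1,jp2,jp3} proved that pluripolar or analytic singularities in the fibers produce singularities of the same kind in the envelope. Pflug and Nguy\^en \cite{pn2} joined these two lines for the cross of two discs, using results of Imomkulov and Khujamov \cite{im,ik}. They later treated complex manifolds, general approach regions, and mappings into spaces with the Hartogs extension property \cite{np}.

The theorems of \cite{pn2} and \cite{np} both require the singular set $M$ to avoid the edge $A\times B$ of a boundary cross. This restriction is absent from the general problem posed in \cite[Section 1]{np} and \cite[Problem 2]{ng}, and it excludes a function as simple as $1/(z-w)$ on the boundary of the bidisc. The proof in \cite{pn2} depends on it, since it starts from a cross without singularities around the whole edge.

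In this article we remove the restriction for scalar functions on the cross of two discs. It suffices that the fibers of $M$ remain polar (resp.\ discrete) when their boundary points are counted. For a natural family of sets $M$ this condition is also necessary. We also remove three other hypotheses of \cite{pn2}: closedness of $M,$ joint local boundedness, and measurability on $A\times B.$ These last improvements have partial precedents. Sets $M$ that are not closed are treated in \cite{jp3} for interior crosses, and \cite{np} remarks that the two methods can be combined. For $M=\varnothing$ and functions separately continuous on $A\times B,$ separate local boundedness appears in \cite[Theorem B]{pn1}. We do not treat higher dimensional factors or $N$-fold crosses.

The proof uses no earlier cross theorem. We extend the function to every set $\{|H|>1\},$ where $H$ is bounded and holomorphic on the bidisc and small near $M$ and near the rest of the boundary outside the cross. A matrix factorization then supplies enough functions $H$ to cover all of the wedge except a pluripolar set.

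\section{Background and statement of the main result}

We write $E$ for the open unit disc, $\T:=\partial E,$ $\Delta_a(r)$ for the disc with center $a$ and radius $r,$ and $\mes$ for length on $\T.$ The $L^2$ norms on $\T$ and $\T^2$ are normalized. Points, discs and polynomials are called \emph{rational} if they are given by rational data.

\subsection{Harmonic measure and angular approach regions}
For $\zeta\in\T$ and $0<\alpha<\frac\pi2$ put
\[
\Ac_\alpha(\zeta):=\{z\in E:\ |\arg(1-z\bar\zeta)|<\alpha,\ |z-\zeta|<\cos\alpha\}.
\]
Angular limits are limits within each of these regions.

For a measurable set $A\subset\T$ let $\omega_A=\omega(\cdot,A,E)$ be the Poisson integral of the characteristic function of $\T\setminus A.$ Let $\varphi_A\in\Oc(E)$ have real part $\omega_A,$ and let $A^\ast$ be the set of density points of $A.$ The function $\omega_A$ has the angular limit $0$ exactly on $A^\ast,$ and the angular limit $1$ almost everywhere (a.e.) on $\T\setminus A.$ If $A$ is compact and $0<t<1,$ then
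\[
L(A,t):=\overline{\{z\in E:\ \omega_A(z)<t\}}
\]
is a compact subset of $E\cup A.$ The set $L(A,\frac12)$ lies in any given neighborhood of a point $\zeta\in\T$ as soon as $A$ lies in a small enough one.

A point $(a,w)\in\T\times E$ is an \emph{end-point} of an open set $\Omega\subset E^2$ if, for every $\alpha,$ it has a neighborhood $U$ with $U\cap(\Ac_\alpha(a)\times E)\subset\Omega.$ The angular limit at $(a,w)$ of a function on $\Omega$ is its limit within each of these sets. Points of $E\times\T$ are treated symmetrically.

\subsection{Cross and separate holomorphy}
Let $D=G=E,$ and let $A,B\subset\T$ be measurable sets of positive length. As in \cite{pn2} put
\begin{align*}
W&:=\big((D\cup A)\times B\big)\cup\big(A\times(G\cup B)\big),\\
\widehat W&:=\{(z,w)\in D\times G:\ \omega_A(z)+\omega_B(w)<1\},\\
W^{\rm o}\cap W^\ast&:=\big((A\cap A^\ast)\times G\big)\cup\big(D\times(B\cap B^\ast)\big).
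\end{align*}
Our \emph{fibers} of a set $M\subset W$ include their boundary points:
\[
M_a:=\{w\in G\cup B:\ (a,w)\in M\},\qquad M^b:=\{z\in D\cup A:\ (z,b)\in M\},
\]
for $a\in A$ and $b\in B.$ Suppose that they are relatively closed in $G\cup B$ and $D\cup A,$ respectively. Let $\Sc(W\setminus M)$ be the algebra of all functions $f:W\setminus M\to\C$ such that
\begin{itemize}
\item[(S1)] for $a\in A,$ $f(a,\cdot)$ is holomorphic on $G\setminus M_a$ and locally bounded on $(G\cup B)\setminus M_a$;
\item[(S2)] for $b\in B,$ $f(\cdot,b)$ is holomorphic on $D\setminus M^b$ and locally bounded on $(D\cup A)\setminus M^b$;
\item[(S3)] for $(a,b)\in(A\times B)\setminus M,$ the angular limits of $f(a,\cdot)$ at $b$ and of $f(\cdot,b)$ at $a$ exist and equal $f(a,b).$
\end{itemize}

\subsection{Statement of the main result}

\begin{mainthm}
Let $M$ be an arbitrary subset of $W.$ Assume that $M_a$ is relatively closed and polar (resp.\ relatively closed and discrete) in $G\cup B$ for all $a\in A,$ and that the same holds for $M^b$ in $D\cup A$ for all $b\in B.$ Then there is a relatively closed pluripolar subset (resp.\ a proper analytic subset) $\widehat M$ of $\widehat W$ with the following properties.
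\begin{itemize}
\item[(i)] For almost all $a\in A$ and almost all $b\in B,$ every point of $\{a\}\times(G\setminus M_a)$ and of $(D\setminus M^b)\times\{b\}$ is an end-point of $\widehat W\setminus\widehat M.$
\item[(ii)] For every $f\in\Sc(W\setminus M)$ there is a unique $\hat f\in\Oc(\widehat W\setminus\widehat M)$ which, for almost all $a\in A$ and almost all $b\in B,$ has the angular limit $f$ at every point of $\{a\}\times(G\setminus M_a)$ and of $(D\setminus M^b)\times\{b\}.$
\item[(iii)] If $M$ is relatively closed in $W,$ then every point of $(W^{\rm o}\cap W^\ast)\setminus M$ is an end-point of $\widehat W\setminus\widehat M.$ If in addition $f$ is locally bounded on $W\setminus M,$ then $\hat f$ has the angular limit $f$ at all these points.
\end{itemize}
If $M=\varnothing,$ then $\widehat M=\varnothing.$
\end{mainthm}

The Main Theorem of \cite{pn2} is the special case in which $M$ is closed, $M\cap(A\times B)=\varnothing,$ and $f$ is locally bounded and measurable on $A\times B.$

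In Sections 3--5 the set $M$ is as in the Main Theorem, and $\Sc:=\Sc(W\setminus M).$

\section{Preparatory results}

\subsection{Auxiliary results}
Polar sets have length zero. Closed polar sets do not separate domains and are removable for bounded holomorphic functions. If $K$ is compact and polar, there are monic polynomials $q_n$ of arbitrarily large degree $n,$ with zeros in $K,$ such that $\max_K|q_n|^{1/n}\to0$ (for $K\ne\varnothing$). See \cite{ra} for these facts. We also need three classical theorems.

\begin{thm}[Luzin--Privalov, Khinchin--Ostrowski; see \cite{pr}]\label{privalov}
Let $V\subset E$ be a domain.
\begin{itemize}
\item[1)] Let $g\in\Oc(V).$ Suppose that, for all $\zeta$ in a subset of $\T$ of positive outer measure, $V$ contains some $\Ac_{\pi/4}(\zeta)\cap\Delta_\zeta(r),$ and $g$ tends to $0$ at $\zeta$ in this region. Then $g\equiv0.$
\item[2)] Let $V=O\cap E$ with $O$ open, and let $X\subset O\cap\T$ have positive length. If $g_k\in\Oc(V)$ are uniformly bounded and their angular limits converge in measure on $X$ to $u,$ then $g_k$ converges locally uniformly to a function with angular limits $u$ a.e.\ on $X.$
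\end{itemize}
\end{thm}

\begin{thm}[Wiener--Masani \cite{wm}]\label{wiener}
Let $\Gamma$ be a bounded measurable Hermitian matrix function on $\T$ with $\Gamma\ge I.$ Then $\Gamma=\Theta^\ast\Theta$ a.e., where $\Theta$ and $\Theta^{-1}$ are bounded holomorphic matrix functions on $E.$
\end{thm}

A relatively closed subset $S$ of an open set in $\C^2$ is \emph{pseudoconcave} if its complement is locally pseudoconvex at the points of $S.$ A line $\{z=\rm const\}$ is called vertical, and a line $\{w=\rm const\}$ horizontal.

\begin{thm}[Hartogs, Oka, Nishino; see \cite{ok,ni1} and {\cite[Chapter 4]{ni2}}]\label{oka}
Let $S$ be pseudoconcave.
\begin{itemize}
\item[1)] If $S$ meets every vertical line in a finite set, then $S$ is empty or an analytic curve.
\item[2)] The set $S'$ of points of $S$ near which $S$ is not an analytic curve is pseudoconcave.
\end{itemize}
\end{thm}

\subsection{Two measurability lemmas}
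A set $X'\subset\T$ is \emph{thick} in a measurable set $X$ if it meets every measurable subset of $X$ of positive length. Every set is thick in some measurable set containing it, called a \emph{hull} of it. A measurable condition that holds on a thick subset of $X$ holds a.e.\ on $X.$

The first lemma is in the spirit of Davies \cite{da}; see \cite{lm} for related results.

\begin{lem}\label{meas1}
For $f\in\Sc$ there is a measurable function $f^\flat$ on $A\times B$ such that $f^\flat(a,\cdot)=f(a,\cdot)$ a.e.\ on $B$ for almost all $a\in A,$ and $f^\flat(\cdot,b)=f(\cdot,b)$ a.e.\ on $A$ for almost all $b\in B.$
\end{lem}

\begin{proof}
Near each point of $B\setminus M_a,$ the function $f(a,\cdot)|_B$ is the pointwise limit of the continuous functions $b\mapsto f(a,(1-\frac1n)b).$ In particular it is measurable. The same is true of $f(\cdot,b).$

Fix $\epsilon>0$ and a compact set $X\subset A\times B$ of positive measure. Let $K_b$ be the support of the restriction of $\mes$ to the section $X^b.$ Then $X_0:=\{(a,b):a\in K_b\}$ is a Borel subset of $X$ of full measure. Whenever $K_b\neq\varnothing,$ Baire's theorem gives a rational disc $I$ and a rational $c\in\C$ such that
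\[
K_b\cap I\ne\varnothing,\qquad K_b\cap I\cap M^b=\varnothing,\qquad |f(\cdot,b)-c|<\epsilon\ \text{ on } K_b\cap I.
\]
One pair $(I,c)$ serves for all $b$ in a set $B'$ of positive outer measure. Let $B''$ be a Borel hull of $B'$ inside $\{b:\mes(X^b\cap I)>0\},$ and put $X':=X_0\cap(I\times B'').$ Then $X'$ has positive measure, and:
\begin{itemize}
\item[(a)] for every $a,$ $|f(a,\cdot)-c|\le\epsilon$ a.e.\ on $X'_a,$ because $B'$ is thick in $X'_a$;
\item[(b)] for some $b,$ the section $(X')^b$ has positive length and $|f(\cdot,b)-c|\le\epsilon$ on it.
\end{itemize}
Repeat the construction inside $X'$ with the variables exchanged, obtaining $X''\subset X'$ and a constant $c'.$ Property (a) of $X'$ and property (b) of $X''$ give $|c-c'|\le2\epsilon.$ So $|f-c|\le3\epsilon$ a.e.\ on every vertical and every horizontal section of $X''.$

By exhaustion, almost all of $A\times B$ is a countable disjoint union of such sets $X''.$ Hence there is a measurable $f_\epsilon$ with $|f-f_\epsilon|\le3\epsilon$ a.e.\ on almost every vertical and almost every horizontal section of $A\times B.$ By Fubini's theorem $|f_\epsilon-f_{\epsilon'}|\le3(\epsilon+\epsilon')$ a.e., and we take $f^\flat:=\lim f_{1/n}.$
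\end{proof}

\begin{lem}\label{meas2}
For $f\in\Sc$ and an open set $O\subset\C,$ the function
\[
s_O(a):=\sup\{|f(a,w)|:\ w\in(O\cap E)\setminus M_a\}
\]
is measurable on $A.$
\end{lem}

\begin{proof}
Let $V$ run through the finite unions of rational discs such that $V\cap E$ is connected and $\mes(V\cap B)>0.$ For $k\ge1$ let $Z$ be the set of boundary functions on $V\cap B$ of all $g\in\Oc(V\cap E)$ with $|g|\le k.$ By Theorem \ref{privalov}, $Z$ is closed under convergence in measure, and each value $g(w)$ depends continuously on the boundary function. By Lemma \ref{meas1}, the set
\[
A(V,k):=\{a\in A:\ f(a,\cdot)|_{V\cap B}\in Z\}
\]
is measurable, and the corresponding function $g_a(w)$ is measurable in $a.$ By Theorem \ref{privalov}, $g_a=f(a,\cdot)$ on the domain $(V\cap E)\setminus M_a.$

Every $w\in E\setminus M_a$ lies in some $V$ with $a\in A(V,k)$ for some $k.$ Indeed, take a small disc around a point of $(B\cap B^\ast)\setminus M_a$ on which $f(a,\cdot)$ is bounded, and join it to $w$ by a chain of small discs in $E\setminus M_a.$ Thus $s_O$ is the supremum of the countably many functions $\mathbf 1_{A(V,k)}(a)\,|g_a(w)|,$ with $w\in V\cap O\cap E$ rational.
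\end{proof}

\subsection{Polynomials that are small on the fibers}
The next proposition replaces the theorems of \cite{im,ik}. It is related to Yamaguchi's theorem on the subharmonic variation of capacity \cite{ya}.

\begin{prop}\label{polys}
Let $(K_a)_{a\in\T}$ be any family of compact polar, possibly empty, subsets of $\overline E.$ Let $\mathcal P$ be the set of pairs $(p,\lambda),$ where $\lambda>0$ and $p(z,w)$ is a polynomial in $w$ with coefficients in $H^\infty(E),$ such that
\[
|p|\le1\ \text{ on }E\times\overline E,\qquad |p(a,\cdot)|\le e^{-\lambda}\ \text{ on }K_a\ \text{ for a thick set of }a\in\T.
\]
Then for $\delta>0$ the relatively closed set
\[
Y_\delta:=\{(z,w)\in E^2:\ |p(z,w)|\le e^{-\delta\lambda}\ \text{for all }(p,\lambda)\in\mathcal P\}
\]
is pluripolar. If all $K_a$ are finite, then the number of points of $Y_\delta$ over $z$ is a locally bounded function of $z\in E.$
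\end{prop}

\begin{proof}
Fix an integer $N\ge1$ and $\lambda>0,$ and put $R:=e^\lambda.$ Let $\mathcal V$ be the space of polynomials in $w$ of degree at most $N,$ with the norm of $L^2(\T).$ The Mahler measure of $s=c\prod(w-\xi_j)\in\mathcal V$ is $\mu(s):=|c|\prod\max(1,|\xi_j|).$ It is multiplicative, and
\begin{equation}\label{mahler}
\mu(s)\le\|s\|_2\le\max_{\overline E}|s|\le2^N\mu(s).
\end{equation}

Let $n(a,\lambda)$ be the least degree of a monic rational polynomial $q$ with $|q|<1/R$ on $K_a.$ Since $K_a$ is polar, $n(a,\lambda)=o(\lambda)$ as $\lambda\to\infty$ for each $a.$ Also $n(a,\lambda)\le\#K_a.$

For each monic rational $q\in\mathcal V$ let $T_q$ be a hull of $\{a:|q|<1/R\text{ on }K_a\}.$ For $a\in\bigcup T_q$ let $q_a$ be the first, in a fixed enumeration, of the polynomials of least degree with $a\in T_q.$ Then $a\mapsto q_a$ is measurable, and $|q_a|<1/R$ on $K_a$ for a thick set of $a\in\bigcup T_q.$ Let $Q_a$ be the orthogonal projection of $\mathcal V$ onto the orthogonal complement of the multiples of $q_a.$ For $a\notin\bigcup T_q$ put $Q_a:=I.$ The measurable function $\rho(a):=\operatorname{rank}Q_a/(N+1)$ satisfies
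\begin{equation}\label{rank}
0\le\rho(a)\le\min\Big(1,\frac{n(a,\lambda)}{N+1}\Big).
\end{equation}
Let $\kappa$ be the Poisson integral of $\rho.$

Apply Theorem \ref{wiener} to $\Gamma(a):=I+(R^2-1)Q_a,$ and put $\Lambda:=\Theta^{-1}.$ Then $\|\Lambda\|\le1$ on $E.$ The harmonic function $\log|\det\Lambda|$ is bounded, so it equals $-(N+1)\lambda\kappa.$ Hence, given $z_0\in E,$ there is a unit vector $x\in\mathcal V$ with $\|\Lambda(z_0)x\|_2\ge e^{-\lambda\kappa(z_0)}.$ Put
\[
p(z,w):=2^{-N-1}\big(\Lambda(z)x\big)(w).
\]
By \eqref{mahler}, $|p|\le1$ on $E\times\overline E.$ For almost every $a,$ the polynomial $y:=\Lambda(a)x$ satisfies
\[
\|y\|_2^2+(R^2-1)\|Q_ay\|_2^2=1.
\]
So $\|Q_ay\|_2\le1/R,$ and $y-Q_ay$ is either zero or of the form $q_as$ with $\mu(s)\le\mu(q_as)\le1.$ By \eqref{mahler}, $|y|\le2^{N+1}/R$ on $K_a$ for a thick set of $a\in\T.$ We have thus found, for every $z_0,$ a polynomial $p$ of degree at most $N$ with
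\begin{equation}\label{lower}
(p,\lambda)\in\mathcal P,\qquad \|p(z_0,\cdot)\|_2\ge2^{-N-1}e^{-\lambda\kappa(z_0)}.
\end{equation}

To prove pluripolarity, take $z_0=0$ and $N=\lceil\epsilon\lambda\rceil,$ and let $\lambda\to\infty.$ By \eqref{rank} and dominated convergence, $\kappa(0)\to0.$ By \eqref{lower},
\[
\max_{|w|\le1/2}\ \frac1\lambda\log|p(0,w)|\ge-\kappa(0)-\frac{(2N+1)\log2}{\lambda},
\]
and the right side tends to $-2\epsilon\log2.$ So there are pairs $(p_j,\lambda_j)\in\mathcal P$ such that the plurisubharmonic functions $v_j:=\lambda_j^{-1}\log|p_j|\le0$ satisfy $\max_{|w|\le1/2}v_j(0,w)\ge-2^{-j}.$ By the Poisson inequality, the mean of $v_j$ over the torus $|z|=|w|=\frac34$ is at least $-C2^{-j}.$ Therefore $\sum v_j$ is plurisubharmonic and not identically $-\infty.$ It equals $-\infty$ on $Y_\delta.$

Now let all $K_a$ be finite. By \eqref{rank} and dominated convergence, $\int_\T\rho\to0$ as $N\to\infty,$ whichever $\lambda$ is chosen for each $N.$ So, given a compact subset of $E,$ we may fix $N$ such that $\kappa\le\delta/2$ on it for all $\lambda.$ Let $z_0$ lie in this compact set, and let $\xi_j$ be the zeros of $p(z_0,\cdot).$ For $w\in E$ we have $|w-\xi|/\max(1,|\xi|)\ge\frac12\min(1,|w-\xi|).$ Hence \eqref{mahler} and \eqref{lower} give
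\[
|p(z_0,w)|\ge2^{-3N-1}e^{-\delta\lambda/2}\prod_j\min(1,|w-\xi_j|).
\]
As $\lambda\to\infty,$ the fiber of $Y_\delta$ over $z_0$ is thus covered by at most $N$ arbitrarily small discs. So it has at most $N$ points.
\end{proof}

\subsection{A criterion for analyticity}

\begin{prop}\label{analytic}
Let $S$ be a pseudoconcave subset of an open set $U\subset\C^2,$ and let $S\subset Y^1\cup Y^2$ with $Y^1,Y^2$ relatively closed in $U.$ Suppose that each vertical line meets $Y^1,$ and each horizontal line meets $Y^2,$ in at most $N$ points. Then $S$ is analytic.
\end{prop}

\begin{proof}
By Theorem \ref{oka}, $S$ is analytic outside $Y^1$ and outside $Y^2,$ so $S'\subset Y^1\cap Y^2.$ Suppose that $S'\ne\varnothing.$ By the same theorem, $S'$ is an analytic curve, and it contains no piece of a vertical or horizontal line. Near a generic point of $S'$ we may change the coordinates $z$ and $w$ separately so that, in a bounded neighborhood $U_0$ of $0,$ we have $S'=\{t=0\}$ with $t:=w-z.$

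Let $Z:=(S\setminus S')\cap U_0,$ an analytic curve in $U_0\setminus S'.$ Put $\alpha:=i\,dz\wedge d\bar z,$ $\beta:=i\,dw\wedge d\bar w$ and $\tau:=i\,dt\wedge d\bar t.$ By hypothesis, $\int_{Z\cap Y^1}\alpha$ and $\int_{Z\cap Y^2}\beta$ are finite. Since $\alpha\le2\beta+2\tau,$
\begin{equation}\label{area}
\int_Z\theta\alpha\le C+2\int_Z\theta\tau\qquad\text{for all measurable }\theta:Z\to[0,1].
\end{equation}

Take a small $s>0$ and a smooth function $\sigma(z)\ge0$ which vanishes for $|z|\le s,$ is positive for $|z|=2s,$ and satisfies $i\partial\bar\partial\sigma\le\alpha/4.$ Take $r>0$ with $r^2<\min_{|z|=2s}\sigma$ and $\{|z|\le2s,\ |t|\le r\}\subset U_0.$ Let $\chi(t)$ be a cut-off function supported in $|t|<r$ and equal to $1$ for $|t|\le r/2.$ Let $\gamma_\epsilon$ be smooth and convex, with $\gamma_\epsilon=0$ on $(-\infty,\epsilon]$ and $\gamma_\epsilon'=1$ on $[2\epsilon,\infty).$ Put $u:=|t|^2-\sigma(z).$

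The function $\chi\gamma_\epsilon(u)$ has compact support in $Z_0:=Z\cap\{|z|<2s\},$ so
\[
\int_{Z_0}i\partial\bar\partial\big(\chi\gamma_\epsilon(u)\big)=0
\]
by Stokes' theorem. The terms containing derivatives of $\chi$ are supported in a fixed compact subset of $Z$ and are bounded independently of $\epsilon.$ The term containing $\gamma_\epsilon''$ is nonnegative. With $\theta_\epsilon:=\chi\gamma_\epsilon'(u),$ we obtain from \eqref{area}
\[
\int_{Z_0}\theta_\epsilon\tau\le C+\frac14\int_{Z_0}\theta_\epsilon\alpha\le C'+\frac12\int_{Z_0}\theta_\epsilon\tau.
\]
These integrals are finite, hence bounded independently of $\epsilon.$ Letting $\epsilon\to0,$ we see that $Z$ has finite area in $\{|z|<s,\ |t|<r/2\}.$

By Bishop's theorem \cite{bi}, an analytic curve of finite area in the complement of an analytic set has analytic closure. So $S=\overline Z\cup S'$ is an analytic curve near $0,$ contradicting $0\in S'.$
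\end{proof}

\section{Extensions through the singularities}

Let $\mathcal R$ be the algebra of finite sums $\sum u_j(z)v_j(w)$ with $u_j,v_j\in H^\infty(E).$ For $H\in\mathcal R$ put
\[
\Omega_H:=\{(z,w)\in E^2:|H(z,w)|>1\},\qquad \Omega_{H,a}:=\{w\in E:|H(a,w)|>1\}.
\]
The second set is defined for almost every $a\in\T,$ and $\Omega_H^b$ is defined symmetrically. Each of the following two definitions includes the symmetric requirement on the sets $\Omega_H^b.$
\begin{itemize}
\item $H$ is \emph{admissible} if, for a thick set of $a\in\T,$ either $\Omega_{H,a}=\varnothing,$ or $a\in A$ and $\overline{\Omega_{H,a}}\subset(G\cup B)\setminus M_a.$
\item $H$ is \emph{$(r,m)$-adapted} to $f\in\Sc,$ where $0<r<1$ and $m>0,$ if for almost every $a\in\T$ either $\Omega_{H,a}=\varnothing,$ or $a\in A$ and $|f(a,w)|\le m$ for all $w\in E\setminus M_a$ with $\dist(w,\Omega_{H,a})<r.$
\end{itemize}
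In the second definition, $f(a,\cdot)$ extends holomorphically to the whole $r$-neighborhood of $\Omega_{H,a}$ in $E,$ and we keep the same notation for the extension. Admissibility depends only on $M.$ Let $\Omega$ be the union of the sets $\Omega_H$ over all admissible $H.$

\begin{prop}\label{extension}
For every $f\in\Sc$ there is $\hat f\in\Oc(\Omega)$ with the following properties for each admissible $H.$
\begin{itemize}
\item[1)] For almost every $a\in A$ and every $w\in\Omega_{H,a}\setminus M_a,$ the point $(a,w)$ is an end-point of $\Omega_H$ at which $\hat f$ has the angular limit $f(a,w).$ The same holds with the variables exchanged.
\item[2)] If $H$ is also $(r,m)$-adapted to $f,$ then $|\hat f(\xi)|\le C(\xi,H,r)\,m$ for $\xi\in\Omega_H.$
\end{itemize}
\end{prop}

The proof is a variant of Gonchar's use of Carleman's formula \cite{go1,go2,pn1}, with $H$ in place of $\exp(-\varphi_A(z)-\varphi_B(w)).$ The statement is analogous to Lupacciolu's extension theorem for CR functions given outside a holomorphically convex part of a boundary \cite{lu}. The key estimate is the following.

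\begin{lem}\label{projection}
Let $H_1,H_2$ be $(r,m)$-adapted to $f,$ and let $g=H_1^jH_2^k$ with $j,k\ge0.$ Put
\[
X:=\{(a,b)\in\T^2:\max(|H_1|,|H_2|)(a,b)>1\}.
\]
Let $F_g:=f^\flat g$ on $X$ and $F_g:=0$ on $\T^2\setminus X,$ and let $\Phi_g$ be the orthogonal projection of $F_g$ onto $H^2(E^2).$ Then
\begin{equation}\label{L2}
\|F_g-\Phi_g\|_{L^2(\T^2)}\le6m/r.
\end{equation}
Moreover, for almost every $a$ there is $\Psi_{g,a}\in H^\infty(E)$ such that
\begin{equation}\label{slice}
\begin{aligned}
|\Psi_{g,a}-F_g(a,\cdot)|&\le3m/r&&\text{a.e.\ on }\T,\\
|\Psi_{g,a}-f(a,\cdot)g(a,\cdot)|&\le3m/r&&\text{on }\Omega_{H_1,a}\cup\Omega_{H_2,a}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Taking radial limits in each variable, we see that $X\subset A\times B$ and $|f^\flat|\le m$ on $X,$ up to null sets. So $F_g$ is defined and bounded.

Fix $a,$ and put $O:=\Omega_{H_1,a}\cup\Omega_{H_2,a}.$ If $O=\varnothing,$ take $\Psi_{g,a}=0.$ Otherwise put
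\[
\eta:=\big(1-2\dist(\cdot,O)/r\big)^+,\qquad u:=\eta\,f(a,\cdot)\,g(a,\cdot),
\]
with $u:=0$ where $\eta=0.$ The function $u$ is bounded and locally Lipschitz on $E.$ We have $\bar\partial\eta=0$ on $O,$ and $|g(a,\cdot)|\le1$ on $E\setminus O.$ Hence $|\bar\partial u|\le m/r$ a.e.\ on $E,$ \emph{independently of $j$ and $k$}.

The Cauchy transform $v$ of $\mathbf 1_E\,\bar\partial u$ is continuous on $\C$ and satisfies $|v|\le2m/r,$ and $\Psi_{g,a}:=u-v$ belongs to $H^\infty(E).$ The radial limit of $u$ equals $F_g(a,\cdot)$ a.e.\ on $X_a,$ and has modulus at most $m$ a.e.\ off $X_a.$ This proves \eqref{slice}.

Let $P_z,P_w$ be the Riesz projections in the two variables. By \eqref{slice}, $\|(I-P_w)F_g\|_2\le3m/r.$ By symmetry the same bound holds for $P_z.$ Since $I-P_zP_w=(I-P_w)+P_w(I-P_z),$ we get \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
First let $H$ be $(r,m)$-adapted to $f.$ Apply Lemma \ref{projection} with $H_1=H_2=H,$ and write $F_n,\Phi_n,\Psi_{n,a}$ for the objects attached to $g=H^n.$ Since $F_{n+1}=HF_n,$ the functions $\Xi_n:=\Phi_{n+1}-H\Phi_n\in H^2(E^2)$ satisfy
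\begin{equation}\label{xi}
\|\Xi_n\|_2\le6(1+\|H\|_\infty)\,m/r.
\end{equation}
Therefore
\begin{equation}\label{series}
\hat f_H:=\lim_{n\to\infty}\frac{\Phi_n}{H^n}=\Phi_0+\sum_{n\ge0}\frac{\Xi_n}{H^{n+1}}
\end{equation}
converges locally uniformly on $\Omega_H,$ and $|\hat f_H(\xi)|\le C(\xi,H,r)\,m.$

Next we show that these functions agree. Let $H_1,H_2$ be adapted to $f$; we may assume that they have the same constants. Fix $\xi\in\Omega_{H_1}\cap\Omega_{H_2},$ and put $R_{j,k}:=\Phi_g(\xi)/g(\xi)$ for $g=H_1^jH_2^k.$ As in \eqref{xi}, the norms $\|\Phi_{gH_i}-H_i\Phi_g\|_2$ are bounded independently of $j,k.$ Summing geometric series, we get
\[
|R_{j,j}-R_{j,0}|\le C|H_1(\xi)|^{-j},\qquad |R_{j,j}-R_{0,j}|\le C|H_2(\xi)|^{-j}.
\]
Enlarging $\{|H_1|>1\}$ to $X$ changes $F_{H_1^j}$ by at most $m.$ So $R_{j,0}\to\hat f_{H_1}(\xi),$ and likewise $R_{0,j}\to\hat f_{H_2}(\xi).$ Thus all the $\hat f_H$ are restrictions of one holomorphic function $\hat f.$

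We now compute the boundary values of $\hat f_H.$ Regard $H^2(E^2)$ as the Hardy space in $z$ with values in $H^2(E).$ For almost every $a,$ all the functions $\Phi_n(z,\cdot)$ converge in $H^2(E)$ to $\Phi_n(a,\cdot)$ as $z\to a$ angularly. By \eqref{L2}, \eqref{xi} and the maximal theorem, the functions
\[
a\mapsto\sup_{z\in\Ac_\alpha(a)}\|\Xi_n(z,\cdot)\|_2,\qquad a\mapsto\|\Phi_n(a,\cdot)-F_n(a,\cdot)\|_2
\]
are bounded in $L^2(\T),$ uniformly in $n.$ Since $\sum n^{-2}<\infty,$ for almost every $a$ both are $O(n),$ for every $\alpha.$

Fix such an $a,$ and let $w\in\Omega_{H,a}.$ Near $(a,w)$ in $\Ac_\alpha(a)\times E$ we have $|H|\ge c>1,$ so the series \eqref{series} converges uniformly there. Hence $\hat f_H$ has the angular limit $\lim_n\Phi_n(a,w)/H(a,w)^n$ at $(a,w).$ By \eqref{slice},
\[
\Phi_n(a,w)=\Psi_{n,a}(w)+O(n)=f(a,w)H(a,w)^n+O(n).
\]
So the angular limit is $f(a,w).$

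Finally, let $H$ be admissible. For $k\ge2$ let $A_k$ be the set of $a\in\T$ that satisfy the condition in the definition of $(1/k,k)$-adapted. For $a\in A$ this condition says that $s_{\Delta_w(1/k)}(a)\le k$ for all rational $w\in\Omega_{H,a}.$ So $A_k$ is measurable by Lemma \ref{meas2}. By (S1) and admissibility, the increasing union $\bigcup A_k$ is thick in $\T,$ hence of full measure. Define $B_k$ symmetrically, and put
\[
H_k:=H\exp\big(-\lambda\varphi_{A_k}(z)-\lambda\varphi_{B_k}(w)\big),\qquad\lambda:=\log^+\|H\|_\infty.
\]
Then $H_k$ is $(1/k,k)$-adapted to $f.$ Moreover, $|H_k|$ increases to $|H|$ on $E^2,$ on almost every disc $\{a\}\times E,$ and on almost every disc $E\times\{b\}.$ So $\hat f$ is defined on $\Omega_H=\bigcup\Omega_{H_k},$ and Part 1) follows from the same statement for the $H_k.$ Part 2) was obtained with \eqref{series}.
\end{proof}

The next lemma provides admissible functions that are large at prescribed boundary points. For $h\in H^\infty(E)$ put $K_h:=\overline{\{w\in E:|h(w)|>1\}}.$

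\begin{lem}\label{local}
Let $B'\subset B$ be a compact set of positive length. There is a countable family $\mathcal H(B')\subset H^\infty(E)$ with $K_h\subset E\cup B'$ for all $h\in\mathcal H(B'),$ and with the following properties.
\begin{itemize}
\item[1)] If $a\in A$ and $w_0\in G\setminus M_a,$ then some $h\in\mathcal H(B')$ satisfies $|h(w_0)|>1$ and $K_h\cap M_a=\varnothing.$
\item[2)] Let $h\in\mathcal H(B'),$ and let $A'\subset A$ be compact. Suppose that $K_h\cap M_a=\varnothing$ for a thick set of $a\in A',$ and that $L(A',\frac12)\cap M^b=\varnothing$ for a thick set of $b\in B'.$ Then
\[
H_{A',h}(z,w):=h(w)\exp\big(-2\log^+\|h\|_\infty\cdot\varphi_{A'}(z)\big)
\]
is admissible.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal H(B')$ consist of the functions $h=q\exp(\lambda(1-\delta-\varphi_{B'})),$ where $\lambda>0$ and $\delta\in(0,1)$ are rational and $q$ is a rational polynomial with $|q|\le1$ on $\overline E.$ Then
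\begin{equation}\label{Kh}
K_h\subset L(B',1-\delta)\cap\{|q|\ge e^{-\lambda(1-\delta)}\}.
\end{equation}

For Part 1), choose $\delta$ with $\omega_{B'}(w_0)<1-2\delta,$ and put $K:=M_a\cap L(B',1-\delta).$ If $K=\varnothing,$ take $q=1.$ Otherwise let $q_n$ be the polynomials of Subsection 3.1 for $K,$ let $d:=\dist(w_0,K),$ and fix a rational $c>\delta^{-1}\log(3/d).$ For large $n,$ the polynomial $q:=3^{-n}q_n$ and the number $\lambda:=cn$ satisfy
\[
|q|<1\ \text{ on }\overline E,\qquad |q|<e^{-\lambda}\ \text{ on }K,\qquad|q(w_0)|>e^{-\delta\lambda}.
\]
These inequalities survive a small perturbation that makes $q$ rational. Then $|h(w_0)|>1,$ and $K_h\cap M_a=\varnothing$ by \eqref{Kh}.

For Part 2), write $H:=H_{A',h}.$ The set $\Omega_{H,a}$ equals $\{|h|>1\}$ for almost all $a\in A',$ and is empty for almost all $a\notin A'.$ The set $\Omega_H^b$ is contained in $L(A',\frac12),$ and is empty for almost all $b\notin B'.$
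\end{proof}

\section{Proof of the Main Theorem}

Put $Y:=\widehat W\setminus\Omega.$ The proof has five steps.

\smallskip
\noindent{\bf Step 1.} {\it The relatively closed set $Y$ is pluripolar. It is empty if $M=\varnothing.$}
\smallskip

Fix compact sets $A_0\subset A$ and $B_0\subset B$ of positive length, and $0<\delta<\frac13.$ Put
\[
U:=\{(z,w)\in E^2:\ \omega_{A_0}(z)+\omega_{B_0}(w)<1-3\delta\}.
\]
The open sets of this form cover $\widehat W.$ Apply Proposition \ref{polys} with $K_a:=M_a\cap L(B_0,1-\delta)$ for $a\in A_0$ and $K_a:=\varnothing$ otherwise. Call the resulting objects $\mathcal P^1$ and $Y^1.$ Define $\mathcal P^2$ and $Y^2$ by exchanging the variables. We claim that
\begin{equation}\label{cover}
Y\cap U\subset Y^1\cup Y^2.
\end{equation}

Let $\xi=(z_0,w_0)\in U\setminus(Y^1\cup Y^2).$ There are $(p_i,\lambda_i)\in\mathcal P^i$ with $|p_i(\xi)|>e^{-\delta\lambda_i},$ $i=1,2.$ For $\lambda>0$ put $m_i:=\lceil\lambda/\lambda_i\rceil$ and
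\[
H:=p_1^{m_1}p_2^{m_2}\exp\big(\lambda(1-\delta-\varphi_{A_0}(z)-\varphi_{B_0}(w))\big).
\]
For almost all $a\notin A_0$ we have $\Omega_{H,a}=\varnothing.$ For almost all $a\in A_0,$
\[
\overline{\Omega_{H,a}}\subset L(B_0,1-\delta)\cap\{|p_1(a,\cdot)|^{m_1}\ge e^{-\lambda(1-\delta)}\}.
\]
For a thick set of $a,$ the right side misses $M_a,$ because $|p_1(a,\cdot)|^{m_1}\le e^{-\lambda}$ on $K_a.$ The same argument applies to the horizontal fibers, so $H$ is admissible. Furthermore,
\[
\log|H(\xi)|\ge\lambda\big(1-3\delta-\omega_{A_0}(z_0)-\omega_{B_0}(w_0)\big)-\delta(\lambda_1+\lambda_2),
\]
which is positive for large $\lambda.$ Hence $\xi\in\Omega,$ and \eqref{cover} follows.

Thus $Y$ is locally pluripolar, hence pluripolar by Josefson's theorem. If $M=\varnothing,$ we may take $p_1=p_2=1,$ which gives $Y=\varnothing.$

\smallskip
\noindent{\bf Step 2.} {\it Construction of $\widehat M,$ and its analyticity in the discrete case.}
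\smallskip

Let $\widehat M$ be the set of points of $Y$ having no neighborhood to which all the functions $\hat f,$ $f\in\Sc,$ extend holomorphically. It is relatively closed and pluripolar, and each $\hat f$ extends uniquely to $\widehat W\setminus\widehat M.$

The set $\widehat M$ is pseudoconcave. Indeed, let a biholomorphic image of a Hartogs figure lie in $\widehat W\setminus\widehat M,$ and let the image $P$ of the full bidisc lie in $\widehat W.$ Every $\hat f$ extends from the figure to $P.$ The extension agrees with $\hat f$ on the connected set $P\setminus\widehat M.$ Hence $P\cap\widehat M=\varnothing.$

If the fibers of $M$ are closed and discrete, then the compact sets $K_a$ of Step 1, and their horizontal counterparts, are finite. By Proposition \ref{polys} and \eqref{cover}, the hypotheses of Proposition \ref{analytic} hold near each point of $\widehat M.$ So $\widehat M$ is analytic.

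\smallskip
\noindent{\bf Step 3.} {\it Proof of (i) and of the existence in (ii).}
\smallskip

By symmetry we consider only the points $(a,w).$ Call a rational disc $I$ \emph{good} if
\[
B_I:=\{b\in B:\ \overline I\cap M^b=\varnothing\}
\]
has positive outer measure. Choose $b\in B$ outside all the null sets $B_I.$ Every $a\in A\setminus M^b$ lies in some $I$ with $b\in B_I,$ and this disc is good. So the good discs cover almost all of $A.$

For each good $I$ fix a compact set $B'_I\subset B$ of positive length in which $B_I$ is thick. For $h\in\mathcal H(B_I')$ let $A_{I,h}\subset A\cap I$ be a hull of $\{a\in A\cap I:K_h\cap M_a=\varnothing\}.$ Cover $A_{I,h},$ up to a null set, by countably many compact subsets $A'$ with $L(A',\frac12)\subset I.$ By Part 2) of Lemma \ref{local}, the functions $H_{A',h}$ obtained in this way are admissible. There are countably many of them.

By Part 1) of the lemma, almost every $a\in A$ has the following property: for each $w\in G\setminus M_a$ one of these functions $H$ satisfies $w\in\Omega_{H,a}.$ Then $(a,w)$ is an end-point of $\Omega.$ It is also an end-point of $\widehat W$ when $a\in A^\ast.$ This proves (i). Part 1) of Proposition \ref{extension}, applied to our countable family, gives the angular limits in (ii).

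\smallskip
\noindent{\bf Step 4.} {\it Uniqueness in (ii).}
\smallskip

We first check that $\widehat W$ is connected. On each component $V$ of a set $\{\omega_A<c\},$ $0<c\le1,$ we have $\inf_V\omega_A=0.$ Otherwise the function equal to $c-\omega_A$ on $V$ and to $0$ elsewhere would be bounded and subharmonic on $E$ with radial limit $0$ a.e., which is impossible. The same holds for $\omega_B.$

So, starting from any point of $\widehat W,$ we can first make $\omega_A(z)$ as small as we please and then move $w$ to $0.$ It remains to join two points $(z_1,0),(z_2,0)$ of $\widehat W$ with $\omega_A(z_2)\le\omega_A(z_1).$ There is a path $\gamma$ in $\{\omega_B<1-\omega_A(z_1)\}$ from $0$ to a point $w_\ast$ such that $[z_1,z_2]\times\{w_\ast\}\subset\widehat W.$ Follow $\{z_1\}\times\gamma,$ then this segment, and then $\{z_2\}\times\gamma$ backwards. Thus $\widehat W$ is connected, and so is $\widehat W\setminus\widehat M.$

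Let $g$ be the difference of two extensions of $f.$ By (i), there are a rational disc $V$ and $k\ge1$ such that, for a set of $a\in A$ of positive outer measure,
\[
V\subset G\setminus M_a,\qquad\big(\Ac_{\pi/4}(a)\cap\Delta_a(1/k)\big)\times V\subset\widehat W\setminus\widehat M.
\]
The union of these truncated regions has countably many components. Theorem \ref{privalov} applies on one of them to all the functions $g(\cdot,w),$ $w\in V.$ So $g$ vanishes on an open set, and $g\equiv0.$

\smallskip
\noindent{\bf Step 5.} {\it Proof of (iii).}
\smallskip

Let $M$ be relatively closed, and let $a_0\in A\cap A^\ast$ and $w_0\in G\setminus M_{a_0}.$ Choose $b_0\in(B\cap B^\ast)\setminus M_{a_0},$ and discs $I\ni a_0$ and $J\ni b_0$ with $(I\times J)\cap M=\varnothing.$ Choose a compact set $B'\subset B\cap J$ of positive length. By Lemma \ref{local} there is $h\in\mathcal H(B')$ with $|h(w_0)|>1$ and $K_h\cap M_{a_0}=\varnothing.$ Since $M$ is closed and $K_h$ is compact, $K_h\cap M_a=\varnothing$ for all $a\in A$ near $a_0.$

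There is a compact set $A'\subset A$ containing $a_0$ as a density point: take $a_0$ together with large compact parts of $A$ in the dyadic rings around $a_0.$ We choose it so small that $A'\times K_h$ and $L(A',\frac12)\times B'$ miss $M.$ Then $H:=H_{A',h}$ is admissible, and $|H(z,w)|\to|h(w)|$ as $z\to a_0$ angularly. So $(a_0,w_0)$ is an end-point of $\widehat W\cap\Omega_H\subset\widehat W\setminus\widehat M.$

Now let $f$ be locally bounded on $W\setminus M.$ Then $|f|\le m$ on some $r$-neighborhood in $W$ of the two compact products above. So $H$ is $(r,m^k)$-adapted to $f^k$ for every $k.$ By Step 4, the extension of $f^k$ is $\hat f^k.$ Taking $k$-th roots in Part 2) of Proposition \ref{extension}, we get $|\hat f|\le m$ on $\widehat W\cap\Omega_H.$

Fix $1<c<|h(w_0)|,$ put $V:=\{|h|>c\},$ and let $z_k\to a_0$ in some $\Ac_\alpha(a_0).$ For large $k$ we have $\{z_k\}\times V\subset\widehat W\cap\Omega_H,$ and
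\[
u_k:=\frac{\hat f(z_k,\cdot)-f(a_0,\cdot)}{2m}
\]
is holomorphic on $V$ with $|u_k|\le1.$ By Proposition \ref{extension}, at almost every $b$ with $|h(b)|>c$ the radial limit of $u_k$ is $(f(z_k,b)-f(a_0,b))/(2m).$ This tends to $0$ as $k\to\infty,$ by (S3).

For a fixed $n,$ let $v_k:=\log^+(|u_k|\,|h/c|^n)$ on $V$ and $v_k:=0$ on $E\setminus V.$ These functions are subharmonic and uniformly bounded on $E.$ Their radial limits tend to $0$ a.e.\ as $k\to\infty.$ By the Poisson inequality and dominated convergence, $v_k\to0$ locally uniformly. Hence $\limsup_k|u_k|\le|c/h|^n,$ uniformly near $w_0.$ Since $n$ is arbitrary, $u_k\to0$ uniformly near $w_0.$ So $\hat f$ has the angular limit $f(a_0,w_0)$ at $(a_0,w_0).$ The points of $D\times(B\cap B^\ast)$ are treated symmetrically. \hfill$\square$

\section{Examples}

In all three examples $A=B=\T,$ so that $\widehat W=E^2.$ For $K\subset\T$ put $C_K:=\{(z,\xi z):0<|z|<1,\ \xi\in K\}.$ If $K$ is compact, then $C_K$ is pluripolar only when $K$ is polar, and lies in a proper analytic subset of $E^2$ only when $K$ is finite.

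\begin{ex}[The condition on the edge is sharp]
Let $K\subset\T$ be a nonempty compact set of length zero, and let $\nu$ be a probability measure with support $K.$ Put
\[
M:=\{(a,b)\in\T^2:\ b/a\in K\},\qquad f(z,w):=\int\frac{d\nu(\xi)}{w-\xi z}.
\]
The set $M$ is closed and lies in the edge, and $f$ is continuous and separately holomorphic on $W\setminus M.$ By the argument of Step 4, any extension of $f$ outside a closed pluripolar set is given by the same formula where $|z|\ne|w|.$ The Cauchy transform of $\nu$ is singular at every point of $K,$ so $\widehat M\supset C_K.$ For these sets $M,$ therefore, a pluripolar (resp.\ analytic) $\widehat M$ exists \emph{if and only if} the fibers of $M$ are polar (resp.\ discrete).
\end{ex}

\begin{ex}[Separate local boundedness cannot be dropped]
There is a nonconstant entire function $\Phi$ that tends to $0$ at infinity outside a half-strip around the positive real axis \cite[Part III]{ps}. Put $g_0(\zeta):=\Phi\big(i\frac{1+\zeta}{1-\zeta}\big)$ and $g_0(1):=0.$ On the Riemann sphere, $g_0$ is singular only at $1,$ and it has the angular limit $0$ there from both sides of $\T.$

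Let $K\subset\T$ be a nonpolar compact set of length zero. Let $\zeta_n\in\T\setminus K$ be distinct points whose set of accumulation points is $K,$ and put $K':=K\cup\{\zeta_n:n\ge1\}.$ Let $\alpha_n\nearrow\frac\pi2.$ Since $\zeta_n$ is isolated in $K',$ the function $g_0(\zeta/\zeta_n)$ is bounded on the union of $K',$ the set $\{\dist(\cdot,K')\ge1/n\},$ the regions $\Ac_{\alpha_n}(\xi)$ with $\xi\in K',$ and their reflections in $\T.$ Choose $\epsilon_n>0$ so that $\epsilon_n$ times this bound is at most $2^{-n},$ and put
\[
g(\zeta):=\sum_n\epsilon_ng_0(\zeta/\zeta_n),\qquad f(z,w):=g(w/z).
\]
Then $f$ satisfies (S1)--(S3) with $M=\varnothing,$ except for local boundedness. But $g$ is singular at every $\zeta_n,$ so a closed set $\widehat M$ would have to contain the nonpluripolar set $C_K.$
\end{ex}

\begin{ex}[The exceptional set in (i) is needed if $M$ is not closed]
Let $M:=(\T\setminus\{1\})\times\{0\}$ and $f(z,w):=(1-z)/w,$ with $f(1,0):=0.$ Then $f\in\Sc(W\setminus M)$ and $\widehat M\supset E\times\{0\}.$ So $(1,0)$ is not an end-point of $\widehat W\setminus\widehat M,$ although it does not belong to $M.$
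\end{ex}

\end{document}
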